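\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\real}{\mathbb{R}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\dist}{dist}

\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem{lemma}{Lemma}[section]

\begin{document}
\title{A Short Proof of the Six Convex Sets Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

How far a set $X\subset\real^2$ is from being convex can be expressed by three numbers:

$\alpha(X)$ -- the largest number of points of $X$ no two of which are joined by a segment in $X$;

$\beta(X)$ -- the least number of colors for $X$ such that any two points of one color are joined by a segment in $X$;

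$\gamma(X)$ -- the least number of convex sets whose union is $X$.

A closed planar set with $\alpha\le2$ has $\gamma\le3$, by a theorem of Valentine [1957]. Breen [1974] stated that for arbitrary planar sets the sharp bound is six. Nitzan [2009] supplied a detailed proof, and the journal version is Nitzan and Perles [2013]. We know of no later proof. Nitzan's argument starts from Valentine's description of $\cl X$ and distinguishes cases by the dimension of its kernel. In the hardest case it passes to a polygon, and then colors the pieces of its leaves, its reflex vertices and the remaining boundary points by separate rules.

The proof given here needs no description of $\cl X$, and does not use Valentine's Theorem. Its main step is a single coloring rule. List finitely many points of $X$ by their direction from a suitable center, and regard each pair that is not joined by a segment in $X$ as an interval of the list. No such interval contains two non-overlapping ones. It is therefore enough to color each point by the largest number of non-overlapping intervals that precede it, modulo $3$.

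Several of the other ingredients come from earlier work. Lemma \ref{four} is a variant of the ``order claim'' of terrain guarding (see Ben-Moshe, Katz and Mitchell [2007]). Viewing a set from a center on a supporting line goes back to Breen and Kay [1976], who showed that $\gamma=\alpha$ for closed planar sets with finite $\alpha$ that are starshaped from such a center. From Nitzan [2009] we take the reduction to finite subsets, the equality $\beta=\gamma$ in the absence of holes, the treatment of a hole that is a segment, the fact that all of $X$ is visible from a one-point hole, and the halving of the plane at that point. Our example uses the $5$-circuit and the double counting of Example 6 of that paper, in a different set.

\section{Definitions and Notations}

Points $x,y\in X$ \textbf{see each other} via $X$ if $[x,y]\subset X$; in particular, every point sees itself. Otherwise we write $x\sim y$ and call $xy$ an \textbf{edge}. These edges form the \textbf{invisibility graph} of $X$. Thus $\alpha(X)\le2$ means that this graph has no $3$-circuit. A \textbf{seeing subset} is a subset of $X$ that spans no edge.

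A \textbf{hole} of $X$ is a non-empty set of the form $T\setminus X$, where $T$ is a closed, non-degenerate triangle with $\bd T\subset X$.

Besides elementary plane convexity, we use only the compactness theorem of de Bruijn and Erd\H{o}s [1951]: for finite $k$, a graph is $k$-colorable if all its finite subgraphs are.

\section{Results}

The following is Main Theorem 1 of Nitzan [2009].

\begin{mainthm}
Every $X\subset\real^2$ with $\alpha(X)\le2$ satisfies $\gamma(X)\le6$, and equality holds for some such $X$.
\end{mainthm}

In Theorems A--D, $X$ is any planar set with $\alpha(X)\le2$.

\begin{thmA}
Let $F\subset X$ be finite, and let $o\in\real^2\setminus\conv F$. Suppose that
\[
\Delta(a,c):=\conv\{o,a,c\}\setminus\{o\}\subset X
\]
whenever $a,c\in F$ see each other (including $a=c$). Then $F$ is a union of three seeing subsets of $X$.
\end{thmA}

\begin{thmB}
If $X$ has no hole, then $\gamma(X)\le4$.
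\end{thmB}

\begin{thmC}
If $X$ has a hole with more than one point, then $\gamma(X)\le4$.
\end{thmC}

\begin{thmD}
If $X$ has a one-point hole, then $\gamma(X)\le6$. This bound is attained.
\end{thmD}

Theorems B, C and D together give the Main Theorem. Nitzan [2009] also obtains finer bounds under side conditions, such as three in place of four in the situations of Theorems B and C. These are not needed, and we do not reprove them.

\section{Proof of Theorem A}

For $a,c\in F$ the set $\Delta(a,c)$ is convex, because $o\notin[a,c]$.

Suppose $x,x'\in F$ and $x'\in(o,x)$. If $x$ sees $y\in F$ (possibly $y=x$), then so does $x'$, since $x',y\in\Delta(x,y)$. So we may delete $x'$ and later give it the color of $x$. We can thus assume that the points of $F$ lie on different rays from $o$. They lie in an open half-plane bounded by a line through $o$. Order them by their direction from $o$, and denote this order by $<$.

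\begin{lemma}\label{four}
Let $a<b<c<d$ be points of $F$ with $a\sim d$. Suppose that $b\sim c$, or that both $a\sim b$ and $c\sim d$. Then $a\sim c$ or $b\sim d$.
\end{lemma}

\begin{proof}
Otherwise $\Delta(a,c)$ and $\Delta(b,d)$ are convex subsets of $X$. The point $b$ fails to see one of $a,c$, so $b\notin\Delta(a,c)$. Likewise $c\notin\Delta(b,d)$. Hence the interior angles of the pentagon $oabcd$ at $b$ and $c$ are less than $180^\circ$. Its other three angles are so in any case, and the pentagon is convex.

Its diagonal from $a$ to $d$ therefore crosses first $[o,b]$ and then $[o,c]$. Up to the second crossing it lies in $\Delta(a,c)$, and from the first crossing onward it lies in $\Delta(b,d)$. This contradicts $a\sim d$.
\end{proof}

\begin{lemma}\label{nested}
There are no edges $xy$, $ab$, $cd$ in $F$ with
\[
x\le a<b\le c<d\le y.
\]
\end{lemma}

\begin{proof}
Suppose there are. If $x<a$, then Lemma \ref{four} for $x<a<b<y$ gives $x\sim b$ or $a\sim y$. Replace $a$ by $x$ in the first case, and $x$ by $a$ in the second. This yields a configuration of the same kind with $x=a$. If $d<y$, the same step for $x<c<d<y$ lets us arrange that $d=y$ as well.

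Now $ab$, $cd$ and $ad$ are edges. We get $a\sim c$ or $b\sim d$, trivially if $b=c$ and by Lemma \ref{four} if $b<c$. So $a,c,d$ or $a,b,d$ is a $3$-circuit, contrary to $\alpha(X)\le2$.
\end{proof}

For $x\in F$, let $f(x)$ be the largest $k\ge0$ for which there are edges $a_1b_1,\dots,a_kb_k$ in $F$ with
\[
a_1<b_1\le a_2<b_2\le\dots\le a_k<b_k\le x.
\]
We claim that every edge $xy$ with $x<y$ satisfies
\[
f(x)+1\le f(y)\le f(x)+2.
\]
For the first inequality, append $xy$ to a longest sequence for $x$. For the second, take a longest sequence for $y$. At most $f(x)$ of its edges have $b_i\le x$, at most one has $a_i<x<b_i$, and by Lemma \ref{nested} at most one has $x\le a_i$.

Thus the two ends of an edge have different values of $f$ modulo $3$, and the three residue classes are seeing subsets. \qed

\section{Proof of Theorem B}

As $X$ has no hole, the convex hull of any three points of a seeing subset lies in $X$. By Carath\'eodory's Theorem, so does the convex hull of the whole subset. Hence $\gamma(X)=\beta(X)$, and by compactness it suffices to cover each finite non-empty $F\subset X$ by four seeing subsets.

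Let $o$ be a vertex of $\conv F$. The points of $F$ that do not see $o$ form one seeing subset, since $\alpha(X)\le2$. Let $V$ consist of the points of $F\setminus\{o\}$ that see $o$. Then $o\notin\conv V$. If $a,c\in V$ see each other, then $\{o,a,c\}$ is a seeing subset, so $\Delta(a,c)\subset X$. By Theorem A, $V$ is a union of three seeing subsets, and $o$ can be added to any of them. \qed

\section{Proof of Theorem C}

Since $\alpha(X)\le2$, the intersection of $X$ with a line has at most two components. Let $H=T\setminus X\subset\inter T$ be the given hole. The line through two points of $H$ meets $\bd T\subset X$ beyond each of them, so it has no point of $X$ between them. Thus $H$ is convex.

Suppose $\dim H=2$. Choose three points of $\bd H$ such that the segment between any two of them meets $\inter H$. (If $\cl H$ is a polygon, take the midpoints of three sides. Otherwise take six extreme points of $\cl H$, and use every second one in their cyclic order.) Each of the three points is a limit of points of $T\setminus H\subset X$. Moving them slightly into $X$ produces a $3$-circuit, a contradiction.

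So $H$ spans a line $L$. Let $m$ be a relative interior point of $H$, and let $x,y\in X$ lie strictly on one side of $L$. Take $z$ strictly on the other side, close to $m$. Then $z\in T\setminus H\subset X$, and both $[z,x]$ and $[z,y]$ meet $H$. Hence $x$ sees $y$. Each of the two open half-planes bounded by $L$ therefore meets $X$ in a convex set. Together with the components of $X\cap L$, this makes at most four convex sets. \qed

\section{Proof of Theorem D}

Let $\{o\}$ be a hole, so that $X$ contains a punctured neighborhood of $o$. Then
\begin{equation}\tag{$*$}
(o,x]\subset X\quad\text{for every }x\in X.
\end{equation}
Indeed, a missing point in $(o,x)$ would, together with $o$, cut the intersection of $X$ with the line $ox$ into at least three components.

Let $X_1$ and $X_2$ consist of the points of $X$ whose direction from $o$ lies in $[0^\circ,180^\circ)$ and in $[180^\circ,360^\circ)$, respectively. Then $o\notin\conv X_i$. If $a,c\in X_i$ see each other, then $(*)$, applied to the points of $[a,c]$, gives $\Delta(a,c)\subset X$. By Theorem A and compactness, each $X_i$ is a union of three seeing subsets.

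Let $Z$ be one of these six subsets, and let $w\in\conv Z$. Then $w\ne o$, and $w$ lies in a (possibly degenerate) triangle with vertices in $Z$. The ray from $o$ through $w$ leaves this triangle at a point $x$ of one of its sides. Since $x\in X$, we get $w\in(o,x]\subset X$. Thus $\conv Z\subset X$, and $\gamma(X)\le6$.

It remains to exhibit a set that needs six.

\medskip
\noindent\underline{\textbf{Example}}:

Take $o$ as the origin, and measure angles in degrees. Let $A$ be the \emph{open} regular $45$-gon with center $o$ and inradius $1$ whose vertices have directions $8k+2$ ($k\in\mathbb Z$). Let $B$ be its mirror image in the horizontal axis. Denote by $a(\theta)$ and $b(\theta)$ the boundary points of $A$ and $B$ in direction $\theta$, so that
\[
|a(\theta)|=\frac1{\cos\dist(\theta,\,8\mathbb Z-2)},\qquad
|b(\theta)|=\frac1{\cos\dist(\theta,\,8\mathbb Z+2)}.
\]
In particular, $a(\theta)=b(\theta)$ for $\theta\in4\mathbb Z$. Put
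\[
p_k=a(8k)=b(8k),\qquad u_k=a(8k-5),\qquad v_k=b(8k+5),
\]
\[
Y=A\cup B\cup\{p_k,u_k,v_k:0\le k<45\},\qquad X=Y\setminus\{o\}.
\]
None of the added points is a vertex. The points $p_k,u_k$ lie on one side of $A$, the points $p_k,v_k$ lie on one side of $B$, and different values of $k$ give different sides. Clearly $\{o\}$ is a hole of $X$.

Every point of the open unit disc lies in $A\cap B$, and so sees all of $Y$ via $Y$. Hence two points of $Y$ see each other via $Y$ whenever their midpoint has norm less than $1$. This applies to
\begin{itemize}
\item[(i)] $u_k$ and $v_k$, whose midpoint has norm $\cos5^\circ/\cos3^\circ$;
\item[(ii)] any two points that subtend an angle of at least $90^\circ$ at $o$, whose midpoint has norm at most $1/(\sqrt2\cos4^\circ)$.
\end{itemize}

$\alpha(Y)\le2$: The sets $A\cup\{u_0,\dots,u_{44}\}$ and $B\cup\{v_0,\dots,v_{44}\}$ are convex, so a $3$-circuit of $Y$ would contain some $p_k$. Through $A$ or through $B$, this point sees every point of $Y$ other than $u_k$ and $v_k$. By (i), these two do not complete a $3$-circuit.

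\smallskip
$\alpha(X)\le2$: Suppose $x,y,z$ is a $3$-circuit of $X$. Two of these points, say $x$ and $y$, see each other via $Y$, so $o\in(x,y)$. By (ii), $z$ sees one of them via $Y$, say $x$, so also $o\in(x,z)$. But then $y$ and $z$ lie on one ray from $o$, and see each other via $X$.

\smallskip
$\gamma(X)\ge6$: The segment $[u_0,p_0]$ contains $a(-4)=b(-4)\notin X$. So $p_0\sim u_0$, and by symmetry $p_0\sim v_0$. Let $s=b(-2)$ and $t=a(2)$. The points $u_0$ and $t$ lie outside $\cl B$, on a side of $A$ whose line strictly separates $s$ from $A$. Hence $[u_0,s]$ and $[t,s]$ leave the closed set $\cl A\cup\cl B$, and by symmetry so does $[v_0,t]$. This persists when $s,t$ are replaced by sufficiently close points $s'\in(o,s)$ and $t'\in(o,t)$, which belong to $X$. We obtain a $5$-circuit
\[
p_0\sim u_0\sim s'\sim t'\sim v_0\sim p_0,
\]
with all directions in $[-5,5]$. Rotating by multiples of $8^\circ$ gives $45$ such circuits.

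Consider a cover of $X$ by convex subsets. Each circuit is odd, so it meets at least three of them. Each of the subsets misses $o$, so it lies in a closed half-plane bounded by a line through $o$. It therefore meets at most $24$ circuits, because a closed arc of $190^\circ$ contains at most $24$ multiples of $8^\circ$. Consequently $\gamma(X)\ge3\cdot45/24>5$. \qed

\section*{References}
\setlength{\parindent}{0pt}
\setlength{\parskip}{6pt}

Ben-Moshe, B., M.J. Katz and J.S.B. Mitchell (2007), ``A constant-factor approximation algorithm for optimal 1.5D terrain guarding'', SIAM J. Comput., Vol. 36, 1631--1647.

Breen, M. (1974), ``Decomposition theorems for 3-convex subsets of the plane'', Pacific J. Math., Vol. 53, 43--57.

Breen, M. and D.C. Kay (1976), ``General decomposition theorems for $m$-convex sets in the plane'', Israel J. Math., Vol. 24, 217--233.

de Bruijn, N.G. and P. Erd\H{o}s (1951), ``A colour problem for infinite graphs and a problem in the theory of relations'', Nederl. Akad. Wetensch. Proc. Ser. A, Vol. 54, 371--373.

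Nitzan, N. (2009), ``Non-Convexity'', arXiv:0901.4139.

Nitzan, N. and M.A. Perles (2013), ``A planar 3-convex set is indeed a union of six convex sets'', Discrete Comput. Geom., Vol. 49, 454--477.

Valentine, F.A. (1957), ``A three point convexity property'', Pacific J. Math., Vol. 7, 1227--1235.

\end{document}
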